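\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ii}{\mathbbm{i}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\textup{d}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[A polynomial bound for monochromatic simplices]{A polynomial bound for monochromatic right simplices of a given volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
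We prove that every coloring of the cube $[0,R]^n$ in $r$ colors contains the vertices of a monochromatic right-angled $m$-dimensional simplex of volume $1$, provided that $n\geq m\geq2$ and $R\geq(mr)^C$ for an absolute constant $C$. No measurability is assumed, and polynomial growth in $r$ is necessary. This settles Kova\v{c}'s continuous form of a question of Graham. For axes-aligned simplices we obtain a bound that is quasipolynomial in $r$. The proof has two main components. The first is a power saving for measurable planar sets without right triangles of a given area. The second is a transference principle: for such triangles, arbitrary colorings of $\R^2$, colorings of $\Q^2$, and measurable colorings considered up to null sets all require the same number of colors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Since the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{Eetal}, \emph{Euclidean Ramsey theory} has asked which point configurations appear in a single color whenever space is colored in finitely many colors. Combinatorial arguments apply to all colorings, but tend to give enormous bounds. Harmonic analysis, in the tradition of Bourgain \cite{Bou86}, gives far better bounds, but needs measurable color-classes. In this paper we obtain bounds of the analytic kind for arbitrary colorings, in the case of right-angled simplices of a prescribed volume.

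An \emph{$r$-coloring} of a set is a partition into $r$ arbitrary parts, called \emph{color-classes}. A simplex is \emph{right-angled} if the edges from one of its vertices, called the \emph{legs}, are mutually perpendicular. It is \emph{axes-aligned} if the legs are parallel to coordinate axes. We say that a set \emph{contains} a simplex if it contains its vertices. A \emph{mean} on an abelian group is a translation-invariant, finitely additive probability measure defined on all of its subsets. Every abelian group has one.

\subsection{Right triangles and simplices}
Answering a question of Gurevich, Graham \cite{Gra80} showed that in every finite coloring of $\R^n$ some color-class contains axes-aligned right-angled simplices of all volumes. His argument iterates van der Waerden's theorem once for each color, and he asked whether reasonable bounds are possible. Kova\v{c} stated the continuous form of this question as the first problem of his treatise \cite{Kov}.

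\begin{problem}[{\cite[Problem 1]{Kov}}]\label{prob}
Fix $n\geq m\geq2$. How large must $R$ be, in terms of $r$, for every $r$-coloring of $[0,R]^n$ to contain a monochromatic right-angled $m$-simplex of volume $1$? Is there a bound that is not of Ackermann type?
\end{problem}

Kova\v{c} \cite[Theorem 1]{Kov} proved that $R\geq\exp(C_mr^{9m^2})$ suffices if the coloring is measurable and $n\geq m+1$. Bulj and Kova\v{c} \cite[Theorem 1]{BK} reached the case $n=m=2$, again for measurable colorings, where their density theorem gives $R=\exp(O(r^4\log r))$. Our main result needs neither measurability nor an extra dimension, and its bound is polynomial.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\geq m\geq2$, $r\geq1$, and every $r$-coloring of $[0,R]^n$.
\begin{itemize}
\item[(a)] If $R\geq(mr)^C$, then some color-class contains a right-angled $m$-simplex of volume $1$.
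\item[(b)] If $R\geq\exp\big(Cm\log^2(mr)\big)$, then the simplex can be chosen axes-aligned.
\end{itemize}
\end{theorem}

For fixed $m$ and $n$, part (a) is optimal up to the value of the exponent. Indeed, a cube of side $\lfloor r^{1/n}\rfloor/\sqrt n$ splits into at most $r$ cubes of diameter $1$, none of which contains a right-angled $m$-simplex of volume $1$. Hence the threshold in Problem \ref{prob} is $r^{\Theta(1)}$. We make no claim of optimality for part (b). Our method also does not control the denominators of the vertices, so it gives no bound in Graham's original setting of the integer lattice.

Theorem \ref{thm:main} comes from a density theorem for arbitrary planar sets.

\begin{theorem}\label{thm:density}
There is an absolute constant $C$ such that the following holds for every mean $\mm$ on $\R^2$, every $A\subseteq\R^2$ with $\mm(A)\geq\delta>0$, and every $V>0$.
\begin{itemize}
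\item[(a)] $A$ contains a right triangle of area $V$ with legs at most $(2/\delta)^C\sqrt V$.
\item[(b)] $A$ contains an axes-aligned right triangle of area $V$ with legs at most $\exp(C\log^2(2/\delta))\sqrt V$.
\end{itemize}
\end{theorem}

\subsection{Measurable sets in the plane}
We identify $\R^2$ with $\CC$ and $\Q^2$ with $\Q(\ii)$. For $u\neq0$ write $u^\star:=\ii/\bar u$. The points
\begin{equation}\label{eq:triangle}
z,\quad z+u,\quad z+u^\star
\end{equation}
span a right triangle of area $1/2$. By scaling, nothing is lost in fixing this value of the area.

\begin{theorem}\label{thm:power}
There are $c,R_0>0$ such that, if $R\geq R_0$ and $A\subseteq[0,R]^2$ is measurable with $|A|\geq R^{2-c}$, then the pairs $(z,u)$ for which $A$ contains \eqref{eq:triangle} form a set of positive measure.
\end{theorem}

For comparison, the thresholds in \cite{BK} are $R^2/(\log R)^{1/4-o(1)}$ for axes-aligned right triangles and $R^2/(\log R)^{1/2-o(1)}$ for triangles of arbitrary shape.

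\subsection{Arbitrary and measurable colorings}
For pairs of points at a given distance, arbitrary colorings have recently been reduced to measurable ones. Davies \cite{Dav} did so in dimensions at least four. The preprint \cite{OAI} by OpenAI does so in the plane, for measurable colorings considered up to null sets, and Li and Su \cite{LS} derived a density version. We know of no earlier result of this kind for three-point configurations. Call \eqref{eq:triangle} a \emph{$U$-triangle} if $u\in U$.

\begin{theorem}\label{thm:transfer}
For an open set $U\subseteq\CC\setminus\{0\}$ and a positive integer $r$ the following are equivalent.
\begin{itemize}
\item[(i)] Some $r$-coloring of $\Q^2$ has no monochromatic $U$-triangle.
\item[(ii)] Some $r$-coloring of $\R^2$ has no monochromatic $U$-triangle.
\item[(iii)] For some measurable $r$-coloring of $\R^2$, the pairs $(z,u)\in\CC\times U$ that make \eqref{eq:triangle} monochromatic form a null set.
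\end{itemize}
\end{theorem}

\subsection{Paper outline and the main ideas}
Section \ref{sec:simplices} contains the elementary deduction of Theorem \ref{thm:main} from Theorem \ref{thm:density}, and Section \ref{sec:prelim} collects the tools. The only nonclassical result that we quote is the trilinear smoothing inequality from \cite{BK}, a variant of the one by Christ, Durcik, and Roos \cite{CDR}.

Theorem \ref{thm:power} is proved in Section \ref{sec:power}. Pigeonholing in entropy, as is common in fractal geometry (cf.\ \cite{HS}), we find reciprocal scales at which $A$ looks almost two-dimensional. The long leg then acts on the short one as a kernel. We prove Fourier decay for this kernel, with no loss in terms of the density, by the $TT^*$ method of Stein and Wainger \cite{SW}.

Sections \ref{sec:hyperbola}--\ref{sec:axes} remove measurability. From \cite{OAI} we take the scheme of randomizing a coloring, projecting it onto a continuous factor, and returning through density points. The rigidity theorem that justifies the projection there concerns two-point correlations and rotations. We replace it with an ergodic theorem for averages along $(t,1/t)$. Like the work of Bergelson and Moreira \cite{BM}, it mixes additive and multiplicative averaging. Its key step is to write the $\ell$th power of a limiting operator as an average of words, and to permute the letters. The $\ell!$ rearrangements have the same average, but are mutually orthogonal on average. The powers thus decay faster than exponentially, and the operator has to vanish.

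\section{Right simplices: proof of Theorem \ref{thm:main}}\label{sec:simplices}
The argument is a quantitative form of Graham's product construction \cite{Gra80}.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:density}]
We may take $n=m$. Put $K=(m-2)r+1$ and consider the grid $\mathcal G=(R/K)\{0,\ldots,K-1\}^{m-2}$. In an $r$-coloring of $\mathcal G$, each line parallel to an axis has at most $r$ points whose color is not repeated on that line. Since $(m-2)rK^{m-3}<K^{m-2}$, there are equally colored points
\begin{equation}\label{eq:corner}
p,\ p+t_1e_1,\ \ldots,\ p+t_{m-2}e_{m-2}\in\mathcal G,\qquad |t_k|\geq R/K.
\end{equation}
(For $m=2$ this is a single point.) For each $z\in[0,R)^2$ choose such points in $\mathcal G\times\{z\}$. The tuple \eqref{eq:corner} together with its color is the \emph{type} of $z$. There are at most $rK^{2(m-2)}\leq(mr)^{2m-3}$ types.

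Extend the types periodically to $[0,R)^2+2R\Z^2$. Every mean gives this set the value $1/4$, so the set $A$ of points of some fixed type satisfies $\mm(A)\geq\delta:=(mr)^{-2m}$. Apply Theorem \ref{thm:density} with
\[ V=\frac{m!}{2|t_1\cdots t_{m-2}|}\leq(mr)^{2m}R^{2-m}. \]
We get a right triangle in $A$ with area $V$ and legs at most $\rho\sqrt V$, where $\rho=(mr)^{3Cm}$ in case (a) and $\rho=\exp(9Cm^2\log^2(mr))$ in case (b). The hypothesis of Theorem \ref{thm:main}, with a larger constant, gives $R>\rho^{2/m}(mr)^2$. The legs are then shorter than $R$, so the triangle lies in a single copy of $[0,R)^2$. Together with \eqref{eq:corner} it yields a monochromatic right-angled simplex of volume $2V|t_1\cdots t_{m-2}|/m!=1$.
\end{proof}

\section{Notation and preliminaries from harmonic analysis}\label{sec:prelim}
We write $X\lesssim Y$ for $X\leq CY$ with a constant $C$, and $\avg$ for an average over a finite set. The Fourier transform is $\widehat f(\xi)=\int f(z)e^{-2\pi\ii\xi\cdot z}\dd z$, where the dot is the inner product of $\R^2$. Also, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^{s}}=\|\langle\xi\rangle^{s}\widehat f\|_2$.

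\subsection{Trilinear smoothing}
Fix a smooth function $\zeta\geq0$ supported in $[1/2,2]$ with integral $1$. For $\lambda>0$ define
\[ \mathcal N_\lambda(f_0,f_1,f_2):=\int_\CC\int_\R f_0(z)f_1(z+\lambda t)f_2\Big(z+\frac{\ii}{\lambda t}\Big)\zeta(t)\dd t\dd z. \]
There is $\sigma\in(0,1/2)$ such that, for bounded, compactly supported, real functions,
\begin{equation}\label{eq:smoothing}
|\mathcal N_\lambda(f_0,f_1,f_2)|\lesssim\|f_0\|_\infty\big\|\langle\lambda\xi_1\rangle^{-\sigma}\widehat{f_1}\big\|_2\big\|\langle\xi_2/\lambda\rangle^{-\sigma}\widehat{f_2}\big\|_2 .
\end{equation}
For $\lambda=1$ and functions supported in $[-10,10]^2$ this is \cite[Lemma 5]{BK}. To remove the condition on the supports, use a smooth partition of unity $(\rho_k)_{k\in\Z^2}$ by integer translates, the Cauchy--Schwarz inequality in $k$, and
\[ \sum_k\big\|\langle\xi_l\rangle^{-\sigma}\widehat{\rho_kf}\big\|_2^2\lesssim\big\|\langle\xi_l\rangle^{-\sigma}\widehat f\big\|_2^2,\qquad l=1,2. \]
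The dual of the last inequality is evident for $\sigma=0,1$, and interpolation gives the rest. The substitution $(x,y)\mapsto(\lambda x,y/\lambda)$ then handles general $\lambda$.

\subsection{Entropy}
A dyadic interval or square is \emph{of level $j$} if its side is $64\cdot2^j$. Let $E_j$ denote averaging over the squares of level $j$. Let $E_j^1$ and $E_j^2$ denote averaging over the intervals of level $j$ in the first and in the second variable, respectively. If $R=64\cdot2^N$, $A\subseteq[0,R)^2$, $|A|\geq\delta R^2$, and $f=\one_A$, then for each positive integer $L$
\begin{equation}\label{eq:entropy}
\sum_{j\leq N}\|E_{j-L}f-E_jf\|_1^2\leq2L|A|^2\log(1/\delta).
\end{equation}
Indeed, $H_j=|A|^{-1}\int_A\log E_jf$ lies in $[\log\delta,0]$ by Jensen's inequality. The difference $H_{j-L}-H_j$ is the relative entropy of $E_{j-L}f/|A|$ with respect to $E_jf/|A|$. Now apply Pinsker's inequality and telescope. The same proof works for $E^1_j$ and $E^2_j$.

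\subsection{Continuous vectors}
Let $\kk$ be $\Q$ or $\Q(\ii)$, and let $\KK$ be its closure, $\R$ or $\CC$. A \emph{box} $B\subset\KK$ is a nonempty bounded half-open interval or, respectively, a product of two. Let $B_M$ be the set of its points with coordinates in $M^{-1}\Z$. The notation $M\to\infty$ always refers to an arbitrary sequence of positive integers such that each positive integer divides all but finitely many terms.

Let $\tau$ be a unitary representation of the discrete group $(\kk,+)$. A vector $v$ is \emph{continuous} if $\|\tau_xv-v\|\to0$ as $|x|\to0$. Such vectors form a closed invariant subspace. We denote the orthogonal projection onto it by $\Pi_\tau$.

\begin{lemma}\label{lm:weyl}
If $\Pi_\tau v=0$, $B$ is a box, and $p$ is a nonconstant polynomial over $\kk$, then $\avg_{a\in B_M}\tau_{p(a)}v\to0$ in norm as $M\to\infty$.
\end{lemma}

\begin{proof}
The characters of $\kk$ that are continuous in the Euclidean topology form a $\sigma$-compact subset of the dual group. The spectral component of $v$ on this set is a continuous vector, so it is zero. By dominated convergence it suffices to show that $\avg_{a\in B_M}\chi(p(a))\to0$ for each discontinuous character $\chi$.

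Shifting $a$ by $d\in\kk$ changes this average by $O_B(|d|)+o(1)$. If $p$ is linear with slope $c$, there are $\eta>0$ and arbitrarily small $d$ with $|\chi(cd)-1|\geq\eta$, which proves the claim. For higher degrees, average over the shifts $d,2d,\ldots,Jd$, and use the Cauchy--Schwarz inequality and induction on the degree. The upper limit is $O_B(J|d|+J^{-1/2})$. Let $d\to0$ and then $J\to\infty$.
\end{proof}

Consequently, for every vector $v$,
\begin{equation}\label{eq:local}
\limsup_{M\to\infty}\Big\|\avg_{x\in B_M}\tau_xv-\tau_{x_0}\Pi_\tau v\Big\|\to0\quad\text{as }\operatorname{diam}B\to0,
\end{equation}
uniformly over boxes $B$ and points $x_0\in B\cap\kk$.

A measure-preserving action $T$ of $\kk$ on a probability space is also viewed as a representation on $L^2$. In this case $\Pi_T$ is the conditional expectation onto an invariant $\sigma$-algebra; cf.\ \cite[Lemma 4.1]{OAI}. This is because the real continuous vectors form a closed sublattice of real $L^2$ that contains the constants.

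\section{Measurable sets: proof of Theorem \ref{thm:power}}\label{sec:power}
Put $s=1/30$, $\square=[0,64)^2$, and $\psi(u)=\zeta(|u|)/|u|$ for $u\in\CC$. A bounded function $\beta\geq0$ supported on $\square$ is called \emph{$\varepsilon$-flat} if its average over $\square$ is at least $1-\varepsilon$ and its average over every square of level $-l$ is at most $2^{\varepsilon l}$, for all $l\geq0$. We always assume $\varepsilon\leq s/2$. Such a function has integral $O(\rho^{2-\varepsilon})$ over each disk of radius $\rho$.

\begin{lemma}\label{lm:flat}
As $\varepsilon\to0$, we have $\|\beta-\one_\square\|_{H^{-s}}\to0$ uniformly over $\varepsilon$-flat $\beta$.
\end{lemma}

\begin{proof}
The bound on disks gives
\[ \int|\widehat\beta(\xi)|^2|\xi|^{-s}\dd\xi=c_s\iint\beta(x)\beta(y)|x-y|^{s-2}\dd x\dd y\lesssim1. \]
Hence the frequencies $|\xi|>\Lambda$ contribute $O(\Lambda^{-s})$ to the squared norm. For fixed $l$, the averages of $\beta$ over the subsquares of $\square$ of level $-l$ tend to $1$. Therefore $\widehat\beta\to\widehat{\one_\square}$ uniformly on $|\xi|\leq\Lambda$.
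\end{proof}

The next lemma supplies the Fourier decay. For $g\in L^2(\CC)$ define
\[ \mathcal Cg(x):=\sup_{\xi}\,\langle\xi\rangle^{2s}\Big|\int g(x+u)e^{2\pi\ii\xi\cdot u^\star}\psi(u)\dd u\Big|. \]

\begin{lemma}\label{lm:maximal}
If $\alpha$ is $\varepsilon$-flat, then $\int(\mathcal Cg)^2\alpha\lesssim\|g\|_{H^{-s}}^2$.
\end{lemma}

\begin{proof}
Note that $2\pi\xi\cdot u^\star=\operatorname{Re}(a/u)$ with $|a|=2\pi|\xi|$. Let $\Lambda\geq1$, take a measurable function $a(x)$ with modulus comparable to $\Lambda$, and consider
\[ Tg(x)=\int g(y)e^{\ii\operatorname{Re}(a(x)/(y-x))}\psi(y-x)\dd y \]
as an operator from $L^2$ to $L^2(\alpha)$. The kernel of $TT^*$ is
\[ K(x,x')=\int e^{\ii\operatorname{Re}\Phi(y)}\psi(y-x)\psi(y-x')\dd y,\qquad\Phi(y)=\frac{a(x)}{y-x}-\frac{a(x')}{y-x'}. \]
We have $\Phi'(y)=p(y)(y-x)^{-2}(y-x')^{-2}$, where
\[ p(y)=a(x')(y-x)^2-a(x)(y-x')^2. \]
Let $b$ be the maximum of $|p|$ on the disk $|y-x|\leq2$. Then $b\geq|p(x)|\gtrsim\Lambda|x-x'|^2$. On the support of the integrand, $|\nabla\operatorname{Re}\Phi|\gtrsim|p|$ and $|\Phi''|+|p'|\lesssim b$.

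Let $0<\theta\leq1$. Factoring $p$ shows that the part of the disk where $|p|\leq2\theta b$ has area $O(\theta)$. Remove it using a smooth cutoff in the variable $p(y)/(\theta b)$, and integrate by parts once in the remaining integral, where $|p|\geq\theta b$. This gives $|K|\lesssim\theta+\theta^{-2}b^{-1}$. Choosing $\theta=b^{-1/3}$ if $b\geq1$, and estimating trivially otherwise, we get
\[ |K(x,x')|\lesssim\Lambda^{-1/3}|x-x'|^{-2/3}. \]
Schur's test with respect to $\alpha(x)\dd x$ yields $\|T\|\lesssim\Lambda^{-1/6}$.

For dyadic $\Lambda\geq1$, let $\mathcal C_\Lambda$ be defined like $\mathcal C$, but without the weight and with the supremum over $\Lambda\leq\langle\xi\rangle<2\Lambda$. By linearization, $\|\mathcal C_\Lambda g\|_{L^2(\alpha)}\lesssim\Lambda^{-1/6}\|g\|_2$; the case $\Lambda=1$ is trivial. Also $\mathcal C_\Lambda g\lesssim\Lambda^2\|g\|_{H^{-2}}$ pointwise, since the test functions have $H^2$ norm $O(\Lambda^2)$. Apply the first bound to the part of $g$ with frequencies at most $\Lambda^2$ and the second to the rest. We obtain
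\[ \Lambda^{2s}\|\mathcal C_\Lambda g\|_{L^2(\alpha)}\lesssim\big(\Lambda^{4s-1/6}+\Lambda^{4s-2}\big)\|g\|_{H^{-s}}, \]
which is summable over $\Lambda$.
\end{proof}

Now let $R=64\cdot2^N$, $A\subseteq[0,R)^2$, and $f=\one_A$. Let $A_j$ be the set of $z\in A$ such that
\begin{equation}\label{eq:regular}
E_jf(z)\geq2^{-\varepsilon N}\quad\text{and}\quad E_{j-l}f(z)\leq2^{\varepsilon l}E_jf(z)\ \text{ for all }l\geq1.
\end{equation}

\begin{lemma}\label{lm:scales}
For each $\varepsilon$ there is $c>0$ with the following property. If $N$ is large and $|A|\geq2^{-cN}R^2$, then some integer $j\in[N/2,N]$ satisfies $|A\setminus(A_j\cap A_{-j})|\leq\varepsilon^3|A|$.
\end{lemma}

\begin{proof}
The first condition in \eqref{eq:regular} fails on a subset of $A$ of measure at most $2^{-\varepsilon N}R^2\leq2^{(c-\varepsilon)N}|A|$. Where it holds, the second condition is automatic for $l\geq N$. Put $a_k=\log_2^+(E_{k-1}f/E_kf)$. The ratio here is at most $4$, so
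\[ \int_Aa_k=\int a_kE_{k-1}f\lesssim\|E_{k-1}f-E_kf\|_1. \]
By \eqref{eq:entropy}, the function $a=\sum_{-2N<k\leq N}a_k$ satisfies $\int_Aa\lesssim\sqrt c\,N|A|$.

If the second condition fails at $z$ for some $|j|\leq N$ and $l\leq N$, then $a_j(z)+\cdots+a_{j-l+1}(z)>\varepsilon l$. By the maximal inequality on $\Z$, this happens for $O(a(z)/\varepsilon)$ indices $j$. Hence the average of $|A\setminus(A_j\cap A_{-j})|$ over $j\in[N/2,N]$ is $O(\sqrt c/\varepsilon+2^{(c-\varepsilon)N})|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Enlarging the square and decreasing $c$, we reduce to the setting of Lemma \ref{lm:scales}, with a small absolute constant $\varepsilon<\sigma/6$. Below, $o(1)$ denotes quantities that become arbitrarily small when $\varepsilon$ is small and $N$ is large. Take $j$ from the lemma and put $\lambda=2^j$.

Call a square $q$ of level $k=\pm j$ \emph{good} if $|A_k\cap q|\geq(1-\varepsilon)|A\cap q|>0$, and \emph{bad} otherwise. Let $z_q$ be its lower left corner and let $d_q=|A\cap q|/|q|$. If $q$ is good, then \eqref{eq:regular} shows that $d_q\geq2^{-\varepsilon N}\geq\lambda^{-2\varepsilon}$ and that
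\[ \beta_q(x):=d_q^{-1}\one_{A_k\cap q}(z_q+2^kx) \]
is $\varepsilon$-flat. The bad squares of either level cover at most $\varepsilon^2|A|$ of the set $A$. So there is a good square $Q$ of level $j$ in which the bad squares of level $-j$ cover at most $\varepsilon|A\cap Q|$ of the set $A$. Translate so that $z_Q=0$, and put
\[ \alpha=\beta_Q,\qquad f_0=\one_{A_{-j}\cap Q},\qquad f_1=\one_{A_j\cap Q}. \]
It suffices to prove that $\mathcal T(f_1)>0$, where
\[ \mathcal T(g):=\iint f_0(z)g(z+\lambda u)f_0(z+u^\star/\lambda)\psi(u)\dd u\dd z. \]

First we smooth $f_1$. Fix a smooth, compactly supported $\varphi\geq0$ with integral $1$, and let $g=f_1*\varphi$. In polar coordinates $u=te^{\ii\theta}$, the form $\mathcal T$ is an integral over $\theta$ of rotated copies of $\mathcal N_\lambda$. Since $\sigma<1/2$,
\[ |1-\widehat\varphi(\xi)|^2\int_0^{2\pi}\langle\lambda\xi\cdot e^{\ii\theta}\rangle^{-2\sigma}\dd\theta\lesssim\lambda^{-2\sigma}. \]
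Therefore \eqref{eq:smoothing} and the Cauchy--Schwarz inequality in $\theta$ give
\begin{equation}\label{eq:uniform}
|\mathcal T(f_1)-\mathcal T(g)|\lesssim\lambda^{-\sigma}\|f_1\|_2\|f_0\|_2\lesssim\lambda^{2-\sigma}.
\end{equation}

Next, write $d_Q^{-1}g(\lambda x)=\one_\square(x)+h(x)$. The left side is a mollification of $\alpha$ at scale $1/\lambda$, so Lemma \ref{lm:flat} gives $\|h\|_{H^{-s}}=o(1)$. By Lemma \ref{lm:maximal} and the choice of $Q$, there is a set $X\subseteq(2,62)^2$ with $\int_X\alpha\geq|\square|/2$ such that, for each $x\in X$, we have $\mathcal Ch(x)=o(1)$ and $\lambda x$ lies in a good square of level $-j$. Let $\mathcal Q$ be the collection of these good squares. Then
\begin{equation}\label{eq:mass}
\sum_{q\in\mathcal Q}\lambda^{-2}d_q\gtrsim\sum_{q\in\mathcal Q}|A\cap q|\gtrsim d_Q\lambda^2.
\end{equation}
For each $q\in\mathcal Q$ pick $x_q\in X$ with $\lambda x_q\in q$.

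In $\mathcal T(g)$ we keep only the part where $z$ and $z+u^\star/\lambda$ lie in the same $q\in\mathcal Q$. As $|\nabla g|\lesssim1$, replacing $g(z+\lambda u)$ by $g(\lambda x_q+\lambda u)$ costs $O(\lambda)$ in total. Thus
\[ \mathcal T(g)\geq d_Q\sum_{q\in\mathcal Q}\lambda^{-2}d_q^2I_q-O(\lambda), \]
where
\begin{align*}
I_q&=\iint\beta_q(y)\beta_q(y+u^\star)\big(1+h(x_q+u)\big)\psi(u)\dd u\dd y\\
&=\int|\widehat{\beta_q}(\xi)|^2\int e^{2\pi\ii\xi\cdot u^\star}\big(1+h(x_q+u)\big)\psi(u)\dd u\dd\xi.
\end{align*}
The term with $h$ is at most $\mathcal Ch(x_q)\|\beta_q\|_{H^{-s}}^2=o(1)$ in absolute value. In the other term the inner integral decays rapidly in $\xi$, since $u\mapsto u^\star$ is a diffeomorphism. By Lemma \ref{lm:flat}, that term differs by $o(1)$ from its value for $\beta_q=\one_\square$, which is a positive constant. So $I_q\gtrsim1$, and \eqref{eq:mass} gives $\mathcal T(g)\gtrsim\lambda^{2-6\varepsilon}$. For large $N$ this exceeds the error in \eqref{eq:uniform}.
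\end{proof}

\section{Ergodic averages along the hyperbola}\label{sec:hyperbola}
Throughout this section $P(a):=a(a+1)$. A box is \emph{admissible} if its closure avoids $0$ and $-1$.

\begin{lemma}\label{lm:words}
Let $\tau,\tau'$ be commuting unitary representations of $(\kk,+)$, and let $D$ be a unitary representation of $\kk^\times$ on the same space, with
\begin{equation}\label{eq:relations}
D_c\tau_x=\tau_{cx}D_c,\qquad D_c\tau'_y=\tau'_{y/c}D_c.
\end{equation}
Put $U_a:=\tau'_{-a}D_{P(a)}^{-1}\tau_a$. If $\Pi_\tau=0$ or $\Pi_{\tau'}=0$, then $\avg_{a\in B_M}U_a\to0$ in the weak operator topology as $M\to\infty$, for every admissible box $B$.
\end{lemma}

\begin{proof}
The triple $(\tau',\tau,D^{-1})$ also satisfies \eqref{eq:relations}, and it leads to $U_a^*$ in place of $U_a$. So we may assume $\Pi_\tau=0$. Let $\mathbb E_a$ be the limit of $\avg_{a\in B_M}$ along any nonprincipal ultrafilter. We need to show that the weak limit $W=\mathbb E_aU_a$ is zero. Fix a unit vector $v$ and a positive integer $\ell$.

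For a permutation $\pi$ of $\{1,\ldots,\ell\}$ consider the word
\[ \Gamma_\pi=U^*_{a_{\pi(1)}}U_{b_1}\,U^*_{a_{\pi(2)}}U_{b_2}\cdots U^*_{a_{\pi(\ell)}}U_{b_\ell}, \]
and let $\mathbb E=\mathbb E_{b_1}\cdots\mathbb E_{b_\ell}\mathbb E_{a_1}\cdots\mathbb E_{a_\ell}$, with $a_\ell$ averaged first. Each variable occurs in exactly one letter, so $\mathbb E\,\Gamma_\pi=(W^*W)^\ell$ for every $\pi$. We claim that
\begin{equation}\label{eq:orthogonal}
\mathbb E\,\langle\Gamma_\pi\Gamma_{\pi'}^*v,v\rangle=0\qquad\text{if }\pi\neq\pi'.
\end{equation}
Given this, Jensen's inequality and the Cauchy--Schwarz inequality yield
\[ \|Wv\|^{4\ell}\leq\langle(W^*W)^\ell v,v\rangle^2\leq\mathbb E\,\Big\|\avg_\pi\Gamma_\pi^*v\Big\|^2=\frac1{\ell!}, \]
and letting $\ell\to\infty$ gives $Wv=0$.

To prove \eqref{eq:orthogonal}, we compute from \eqref{eq:relations} that
\[ U_a^*U_b=\tau_{P(a)/(b+1)-a}\,\tau'_{(a-b)/P(a)}\,D_{P(a)/P(b)}. \]
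With $c_j=\prod_{k\leq j}P(a_{\pi(k)})/P(b_k)$, it follows that $\Gamma_\pi=\tau_{X_\pi}\tau'_{Y_\pi}D_{c_\ell}$, where
\[ X_\pi=\sum_{j=1}^\ell c_{j-1}\Big(\frac{P(a_{\pi(j)})}{b_j+1}-a_{\pi(j)}\Big),\qquad Y_\pi=\sum_{j=1}^\ell\frac{a_{\pi(j)}-b_j}{c_{j-1}P(a_{\pi(j)})}. \]
The number $c_\ell$ does not depend on $\pi$. Hence $\Gamma_\pi\Gamma_{\pi'}^*=\tau_X\tau'_Y$ with $X=X_\pi-X_{\pi'}$ and $Y=Y_\pi-Y_{\pi'}$. These rational functions have three properties.
\begin{enumerate}
\item $Y$ is a polynomial of degree at most $2$ in $b_1$.
\item $X$ is a polynomial in $a_1,\ldots,a_\ell$ without a constant term.
\item $X$ is not a polynomial in $b_1$.
\end{enumerate}
The first two are visible from the formulas. For the third, let $j$ be the first index with $\pi(j)\neq\pi'(j)$. As $b_j\to\infty$,
\[ X=c_{j-1}\Big(a_{\pi'(j)}-a_{\pi(j)}+\frac{P(a_{\pi(j)})-P(a_{\pi'(j)})}{b_j}+O(b_j^{-2})\Big), \]
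and the expression in parentheses does not involve $b_1,\ldots,b_{j-1}$. So $X$ depends on $b_1$: through this expression if $j=1$, and through $c_{j-1}$ if $j>1$. Since $X$ stays bounded as $b_1\to\infty$, property (3) follows.

Three applications of the Cauchy--Schwarz inequality show that every $Z\colon B_M\to\CC$ satisfies
\[ \Big|\avg_{b_1\in B_M}Z(b_1)\Big|^8\lesssim|B_M|^{-4}\sum_{b_1,d_1,d_2,d_3}\partial_{d_1}\partial_{d_2}\partial_{d_3}Z(b_1). \]
Here $\partial_dZ(b)=Z(b+d)\overline{Z(b)}$, and the sum is over those quadruples for which all eight arguments lie in $B_M$. Apply this to $Z=\chi(X)\chi'(Y)$ and integrate over $(\chi,\chi')$ against the joint spectral measure of $v$ for $(\tau,\tau')$. By (1), the character $\chi'$ disappears. Let $\mathbb E'$ be the iterated mean in all variables except $b_1$. By H\"older's inequality,
\begin{equation}\label{eq:cubes}
\Big|\avg_{b_1\in B_M}\mathbb E'\langle\tau_X\tau'_Yv,v\rangle\Big|^8\lesssim|B_M|^{-4}\sum_{b_1,d_1,d_2,d_3}\mathbb E'\langle\tau_{\widetilde X}v,v\rangle,
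\end{equation}
where $\widetilde X$ is the third additive difference of $X$ in $b_1$, with steps $d_1,d_2,d_3$.

By (3), $\widetilde X$ is a nonzero rational function of all the variables. By the Schwartz--Zippel lemma it remains nonzero after substituting $(b_1,d_1,d_2,d_3)$, except for $O_\ell(|B_M|^3)$ quadruples. Fix a nonexceptional quadruple. By (2), there is a largest $j$ such that $\widetilde X$ depends on $a_j$. The leading coefficient in $a_j$ is a nonzero rational function of $b_2,\ldots,b_\ell,a_1,\ldots,a_{j-1}$, so its zero set has iterated mean zero. Off this set, Lemma \ref{lm:weyl} gives $\mathbb E_{a_j}\langle\tau_{\widetilde X}v,v\rangle=0$. Thus the corresponding term in \eqref{eq:cubes} vanishes. The right side of \eqref{eq:cubes} is therefore $O_\ell(|B_M|^{-1})$, which proves \eqref{eq:orthogonal}.
\end{proof}

We now construct a substitute for the Haar integral on $\kk^\times$. It will be defined on bounded functions $\phi\colon\kk^\times\to\CC$ supported in compact subsets of $\KK^\times$. Fix a mean on the multiplicative group $\kk^\times$, and let $\LL^0(\phi)$ be the mean value of $t\mapsto\sum_{j\in\Z}\phi(2^jt)$. Let $\mathbb E_a$ be as in the last proof, for a fixed admissible box, and put
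\[ \LL_t\,\phi(t):=\LL^0\big(t\mapsto\mathbb E_a\phi(at)\big). \]
This functional is positive and invariant under dilations by $\kk^\times$. It is strictly positive on each nonzero $w\geq0$ in $C_c(\KK^\times)$, because finitely many dilates of $\{w>0\}$ cover $\{1\leq|t|\leq2\}$. Moreover,
\begin{equation}\label{eq:Lorth}
\LL_t\,w(t)\langle\tau_{xt}v,v\rangle=0\qquad\text{if }\Pi_\tau v=0,\ x\in\kk^\times,\ w\in C_c(\KK^\times).
\end{equation}
In fact, the inner mean in $a$ already vanishes for each $t$. To see this, split the box into small boxes on which $w(at)$ is nearly constant, and use Lemma \ref{lm:weyl}.

\begin{proposition}\label{prop:ergodic}
Let $T,S$ be commuting measure-preserving actions of $\kk$ on a probability space, and let $f_0,f_1,f_2$ be bounded real functions with $\Pi_Tf_1=0$. Then for every $w\in C_c(\KK^\times)$
\[ \LL_t\,w(t)\int f_0\cdot T_tf_1\cdot S_{1/t}f_2=0. \]
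\end{proposition}

\begin{proof}
Assume $|f_k|\leq1$ and put $g_t=T_tf_1\cdot S_{1/t}f_2$. We first show that
\begin{equation}\label{eq:correlation}
\lim_{M\to\infty}\avg_{a\in B_M}\LL_h\,\omega(h)\langle g_{ha},g_{h(a+1)}\rangle=0
\end{equation}
for every admissible box $B$ and every $\omega\in C_c(\KK^\times)$.

Consider bounded maps $F\colon\kk^\times\to L^2$ supported in compact subsets of $\KK^\times$, with the semi-inner product $\LL_h\langle F(h),F'(h)\rangle$. Let $\mathcal H$ be the associated Hilbert space. The formulas
\[ (\tau_xF)(h)=T_{xh}F(h),\quad(\tau'_yF)(h)=S_{y/h}F(h),\quad(D_cF)(h)=F(ch) \]
define unitary representations on $\mathcal H$ that satisfy \eqref{eq:relations}. Let
\[ e(h)=\omega(h)f_1\cdot T_hf_1,\qquad e'(h)=\omega'(h)f_2\cdot S_{1/h}f_2, \]
where $\omega'\in C_c(\KK^\times)$ equals $1$ on $P(B)\operatorname{supp}\omega$. For $k=1/(hP(a))$ we have $1/(h(a+1))=ak$ and $1/(ha)=ak+k$. Hence
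\[ \langle g_{ha},g_{h(a+1)}\rangle=\big\langle T_{ah}(f_1\cdot T_hf_1),\,S_{ak}(f_2\cdot S_kf_2)\big\rangle, \]
and the quantity averaged in \eqref{eq:correlation} equals $\langle\tau_ae,D_{P(a)}\tau'_ae'\rangle=\langle U_ae,e'\rangle$.

The ranges of $\Pi_\tau$ and $\Pi_{\tau'}$ are invariant under $\tau,\tau',D$. So these projections commute with all three representations and with each other. Apply Lemma \ref{lm:words} on $(I-\Pi_\tau)\mathcal H$ and on $\Pi_\tau(I-\Pi_{\tau'})\mathcal H$. It remains to treat $\langle U_a\Pi e,\Pi e'\rangle$, where $\Pi=\Pi_\tau\Pi_{\tau'}$.

Split $B$ into small boxes $B'$ and pick $a_0\in B'\cap\kk$. In this paragraph $o(1)$ tends to zero with the diameter of $B'$, uniformly in $B'$ and $M$, and averages are over $a\in B'_M$. Put $v=\tau_{a_0}\Pi e$. The vectors $\Pi e$ and $\Pi e'$ are continuous for both $\tau$ and $\tau'$, so
\[ \big|\avg\langle U_a\Pi e,\Pi e'\rangle\big|\leq\big\|\avg D_{P(a)}^{-1}v\big\|\,\|e'\|+o(1). \]
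The operator $\avg D_{P(a)}$ is normal, so the inverses can be dropped without changing the norm. Further, with $x=a_0P(a_0)$,
\[ D_{P(a)}v=D_{P(a)}\tau_{x/P(a)}\Pi e+o(1)=\tau_x\Pi D_{P(a)}e+o(1). \]
Finally, $D_{P(a)}e=f_1\cdot\tau_{P(a)}F+o(1)$, where $F(h)=\omega(P(a_0)h)f_1$. Altogether,
\[ \big\|\avg D_{P(a)}^{-1}v\big\|\leq\big\|\avg\tau_{P(a)}F\big\|+o(1). \]
By \eqref{eq:Lorth} for the action $T$, the vectors $\tau_yF$, $y\in\kk$, are pairwise orthogonal. Since $P$ is at most two-to-one, the last norm is $O(|B'_M|^{-1/2})$. Letting $M\to\infty$ and then refining the partition proves \eqref{eq:correlation}.

We conclude with van der Corput's argument. Fix a positive integer $J$ and a much larger integer $K$. Let $B$ be the unit box with corner $K$, and put $\omega(h)=|w(Kh)|$. In the expression from the statement substitute $t=h(a+j)$, and average over $a\in B_M$ and $1\leq j\leq J$. As $(a+j)/K$ is close to $1$, the absolute value of that expression is at most
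\begin{equation}\label{eq:vdc}
o_{K\to\infty}(1)+\big(\LL_t|w(t)|\big)^{1/2}\Big(\avg_{a\in B_M}\LL_h\,\omega(h)\Big\|\avg_{1\leq j\leq J}g_{h(a+j)}\Big\|^2\Big)^{1/2}.
\end{equation}
Expand the square. For $j'=j+d>j$, the substitution $h'=dh$, $a'=(a+j)/d$ turns the $(j,j')$ term into an instance of \eqref{eq:correlation}, with $a'\in((B+j)/d)_{dM}$. So only the diagonal survives as $M\to\infty$, and \eqref{eq:vdc} is in the limit at most $o_{K\to\infty}(1)+J^{-1/2}\LL_t|w(t)|$. Let $K\to\infty$ and then $J\to\infty$.
\end{proof}

\section{Transference: proofs of Theorems \ref{thm:transfer} and \ref{thm:density}(a)}\label{sec:transfer}
A \emph{system} is a measure-preserving action $T$ of $\Q(\ii)$ on a probability space, together with indicator functions $f^1,\ldots,f^r$. Sets $A^1,\ldots,A^r$ in $\CC$ or in $\Q(\ii)$, and a mean $\mm$ on that group, determine a system. Namely, Kolmogorov's theorem gives a shift-invariant measure on $\{0,1\}^{\{1,\ldots,r\}\times\Q(\ii)}$ with
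\[ \int\prod_kT_{z_k}f^{j_k}=\mm\Big(\bigcap_k(A^{j_k}-z_k)\Big) \]
for all finite products. Let $U\subseteq\KK^\times$ be open. If no $A^j$ contains a $U$-triangle, then
\begin{equation}\label{eq:free}
\int f^j\cdot T_uf^j\cdot T_{u^\star}f^j=0\qquad\text{for all }j\text{ and }u\in U\cap\kk.
\end{equation}
Every system carries two commuting actions of $\kk$, namely $x\mapsto T_x$ and $y\mapsto S_y:=T_{\ii\bar y}$. Note that $S_{1/u}=T_{u^\star}$. Let $\Pi_1$ and $\Pi_2$ be the projections onto their continuous vectors. These coincide when $\kk=\Q(\ii)$.

\begin{lemma}\label{lm:project}
If a system satisfies \eqref{eq:free}, then there is another system, with the same joint distribution of $f^1,\ldots,f^r$, in which
\[ \int f^j\cdot T_u\Pi_1f^j\cdot T_{u^\star}\Pi_2f^j=0\qquad\text{for all }j\text{ and }u\in U\cap\kk. \]
\end{lemma}

\begin{proof}
Put $F^j=\Pi_1f^j$. Take $w_\eta\geq0$ in $C_c(\KK^\times)$, supported within distance $\eta$ of $1$, with $\LL_tw_\eta(t)=1$. Fix $u\in U\cap\kk$. By \eqref{eq:free}, dilation invariance, and Proposition \ref{prop:ergodic} with $f_1=f^j-F^j$, we have for small $\eta$
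\[ \LL_t\,w_\eta(t)\int f^j\cdot T_{ut}F^j\cdot T_{(ut)^\star}f^j=0. \]
Since $(ut)^\star=u^\star/\bar t$ and $F^j$ is continuous, it follows that
\begin{equation}\label{eq:dilated}
\lim_{\eta\to0}\LL_t\,w_\eta(t)\int f^j\cdot T_{u/\bar t}F^j\cdot T_{u^\star/\bar t}f^j=0.
\end{equation}

For $t\in\kk^\times$ let $\mu_t$ be the joint law of the family $(T_{z/\bar t}f^j,T_{z/\bar t}F^j)$, indexed by $j$ and $z\in\Q(\ii)$. It is a shift-invariant measure on a compact metrizable product of copies of $\{0,1\}\times[0,1]$. By the Riesz theorem, $\phi\mapsto\LL_tw_\eta(t)\int\phi\dd\mu_t$ defines another such measure. A weak limit point as $\eta\to0$ is our new system. We denote its shift by $T$ and its coordinates at $z=0$ by $f^j,F^j$ again, and drop the index $j$.

The joint law of the coordinates at $0$ is unchanged. In particular, $f=0$ almost everywhere on $\{F=0\}$. The function $F$ is still continuous for $(T_x)_{x\in\kk}$, because its $L^2$ modulus of continuity under $\mu_t$ is controlled uniformly for $t$ near $1$. By \eqref{eq:dilated},
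\[ \int f\cdot T_{1/y}F\cdot S_yf=0\qquad\text{whenever }1/y\in U\cap\kk. \]
Average over $y\in B_M$, where $B$ is a small box containing $1/u$. Let $M\to\infty$ and then shrink $B$. By \eqref{eq:local} we get $\int f\cdot T_uF\cdot T_{u^\star}\Pi_2f=0$. Finally, $\{F=0\}$ belongs to the $\sigma$-algebra of $\Pi_1$, so $\Pi_1f$ vanishes almost everywhere on it. All functions involved are nonnegative, and thus $F$ can be replaced by $\Pi_1f$.
\end{proof}

\begin{lemma}\label{lm:field}
Let $\kk=\Q(\ii)$ and suppose that a system satisfies \eqref{eq:free}. Then there are jointly measurable random functions $G^j\colon\CC\to[0,1]$, with $G^j(z)$ having expectation $\int f^j$ for each $z$, such that almost surely
\[ G^j(z)G^j(z+u)G^j(z+u^\star)=0\qquad\text{for a.e. }(z,u)\in\CC\times U. \]
If $\sum_jf^j=1$, then almost surely $\sum_jG^j=1$ almost everywhere.
\end{lemma}

\begin{proof}
Pass to the system from Lemma \ref{lm:project} and put $g^j=\Pi_1f^j=\Pi_2f^j$. Conditioning gives $\int g^j\cdot T_ug^j\cdot T_{u^\star}g^j=0$ for $u\in U\cap\Q(\ii)$. The map $z\mapsto T_zg^j$ is uniformly continuous from $\Q(\ii)$ to $L^2$. It extends to an $L^2$-continuous process on $\CC$, which has a jointly measurable version $G^j$. By stationarity and continuity, the product in the statement has expectation zero for every $z\in\CC$ and $u\in U$. Both assertions now follow from Fubini's theorem.
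\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Clearly (ii) implies (i). Given (i), apply Lemma \ref{lm:field} to the system of the color-classes. Take a typical realization and color $z$ by the least $j$ with $G^j(z)>0$, coloring the remaining null set arbitrarily. This proves (iii).

Now assume (iii). Suppose that the vertices of a $U$-triangle \eqref{eq:triangle} are Lebesgue density points of one color-class. Take a small $\rho>0$ and any $u'\in U$ with $|u'-u|,|(u')^\star-u^\star|<\rho$. Then $(z',u')$ gives a monochromatic triangle for most $z'$ within distance $\rho$ of $z$, contradicting (iii). Almost every translate of a finite set consists of density points of their own color-classes. So every finite subset of $\R^2$ has an $r$-coloring without monochromatic $U$-triangles, and (ii) follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}(a)]
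Dilating both $A$ and $\mm$, we may assume $V=1/2$. Let $R=\max\{R_0,\delta^{-1/c}\}$, with the constants of Theorem \ref{thm:power}, and let $U=\{u:1/(2R)<|u|<2R\}$. Suppose that $A$ contains no $U$-triangle. Apply Lemma \ref{lm:field} with $r=1$. For some realization, the set $A'=\{G^1>0\}\cap[0,R]^2$ has measure at least $\delta R^2\geq R^{2-c}$, while its $U$-triangles form a null set. Every triangle \eqref{eq:triangle} inside $[0,R]^2$ is a $U$-triangle, so this contradicts Theorem \ref{thm:power}. Hence $A$ contains a right triangle of area $1/2$ with legs shorter than $2R$.
\end{proof}

\section{Axes-aligned triangles: proof of Theorem \ref{thm:density}(b)}\label{sec:axes}
Here $\kk=\Q$, and the projections $\Pi_1,\Pi_2$ need not coincide. The transference will only produce measurable sets with few triangles, so we need a lower bound on their number.

\begin{lemma}\label{lm:count}
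Let $R=64\cdot2^N$ with $N\geq C\log^2(2/\delta)$, for a large absolute constant $C$. If $A\subseteq[0,R)^2$ is measurable, $|A|\geq\delta R^2$, and $f=\one_A$, then $\mathcal N_{2^j}(f,f,f)\gtrsim\delta^2|A|$ for some integer $0\leq j\leq N$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be a small absolute constant, and let $L=\lceil C'\log(2/\delta)\rceil\geq5$ with $C'$ large. If $C$ is large enough, \eqref{eq:entropy} provides $j\in[0,N]$ such that
\[ g_1=E^1_{j-L}f,\quad a_1=E^1_jf,\quad g_2=E^2_{-j-L}f,\quad a_2=E^2_{-j}f \]
satisfy $\|g_k-a_k\|_1\leq\varepsilon|A|$ for $k=1,2$. Put $\lambda=2^j$.

The points of $A$ where $a_1<\delta/10$ have measure at most $|A|/10$. The points of $A$ whose first coordinate lies in the last $1/32$ of its interval of level $j$ have measure at most $(1/32+\varepsilon)|A|$. For each remaining $z\in A$, Markov's inequality gives
\[ \big|\{t\in[1/2,2]:g_1(z+\lambda t)<a_1(z)/2\}\big|\leq128\,\frac{E^1_j|g_1-a_1|(z)}{a_1(z)}. \]
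The integral of the right side over $A$ is at most $128\varepsilon|A|$. Argue in the same way in the second variable, with $1/t$ in place of $t$. We find that both $g_1(z+\lambda t)$ and $g_2(z+\ii/(\lambda t))$ are at least $\delta/20$ on a subset of $A\times[1/2,2]$ of $\zeta(t)\dd t\dd z$-measure at least $|A|/2$. Therefore $\mathcal N_\lambda(f,g_1,g_2)\geq\delta^2|A|/800$.

The function $h=f-g_1$ has mean zero on horizontal intervals of level $j-L$. So it has a horizontal primitive of $L^2$ norm $O(2^{-L}\lambda\|h\|_2)$. By Plancherel's theorem and H\"older's inequality, $\|\langle\lambda\xi_1\rangle^{-\sigma}\widehat h\|_2\lesssim2^{-\sigma L}|A|^{1/2}$. The analogous bound holds for $f-g_2$. By \eqref{eq:smoothing},
\[ |\mathcal N_\lambda(f,f,f)-\mathcal N_\lambda(f,g_1,g_2)|\lesssim2^{-\sigma L}|A|, \]
which is negligible by the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}(b)]
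Again take $V=1/2$. Choose the smallest $R$ for which Lemma \ref{lm:count} applies with density $\delta/2$, and let $U=(1/R,R)\subset\R$. Suppose that $A$ contains no $U$-triangle. By Lemma \ref{lm:project} there is a system with $\int f\geq\delta$ and
\begin{equation}\label{eq:axesfree}
\int f\cdot T_t\Pi_1f\cdot T_{\ii/t}\Pi_2f=0\qquad\text{for }t\in U\cap\Q.
\end{equation}

Take an integer $K>R$ and split $[0,R)$ into intervals $I_a$ of length $1/K$. Choose $x_a,y_a\in(I_a)_M$ uniformly and a point $\omega$ of the system, all independently. Let $A'$ be the union of those squares $I_a\times I_b$ for which $(T_{x_a+\ii y_b}f)(\omega)=1$. Its expected measure is at least $\delta R^2$. Hence $|A'|\geq\delta R^2/2$ with probability at least $\delta/2$.

Fix $t\in U$ and points $x\in I_a$, $x+t\in I_{a'}$, $y\in I_b$, $y+1/t\in I_{b'}$. Then $a'\neq a$ and $b'\neq b$. Conditionally on $x_a$ and $y_b$, the probability that $A'$ contains $(x,y)$, $(x+t,y)$, and $(x,y+1/t)$ equals
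\[ \int f\cdot T_{-x_a}\Big(\avg_{x'\in(I_{a'})_M}T_{x'}f\Big)\cdot T_{-\ii y_b}\Big(\avg_{y'\in(I_{b'})_M}T_{\ii y'}f\Big). \]
Pick $t'\in U\cap\Q$ with $|t'-t|,|1/t'-1/t|<1/K$. Let $M\to\infty$ and then $K\to\infty$. By \eqref{eq:local}, the last two factors differ by $o(1)$ in $L^2$ from $T_{t'}\Pi_1f$ and $T_{\ii/t'}\Pi_2f$, uniformly in all the choices. By \eqref{eq:axesfree}, the probability is $o(1)$.

It follows that the expectation of $\sum_{j=0}^N\mathcal N_{2^j}(\one_{A'},\one_{A'},\one_{A'})$ tends to zero. So there are sets $A'$ of density at least $\delta/2$ for which this sum is arbitrarily small, contradicting Lemma \ref{lm:count}. Thus $A$ contains an axes-aligned right triangle of area $1/2$ with legs shorter than $R=\exp(O(\log^2(2/\delta)))$.
\end{proof}

\section{Tabular summary}
Table \ref{tab} lists side-lengths $R$ that force a monochromatic right-angled $m$-simplex of volume $1$ in an $r$-colored cube $[0,R]^n$, for fixed $m,n$ and large $r$. In every row $R\gtrsim_n r^{1/n}$ is necessary. We have not determined the best exponent in the last row.

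\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
colorings & dimensions & orientation & sufficient $R$ & source\\ \hline\hline
arbitrary & $n\geq m$ & axes-aligned & iterated van der Waerden & \cite{Gra80}\\ \hline
measurable & $n\geq m+1$ & one leg rotates & $\exp(O(r^{9m^2}))$ & \cite{Kov}\\ \hline
measurable & $n=m=2$ & axes-aligned & $\exp(O(r^4\log r))$ & \cite{BK}\\ \hline
arbitrary & $n\geq m$ & axes-aligned & $\exp(O(\log^2r))$ & Thm.\,\ref{thm:main}(b)\\ \hline
arbitrary & $n\geq m$ & two legs rotate & $r^{O(1)}$ & Thm.\,\ref{thm:main}(a)\\ \hline
\end{tabular}
\caption{Bounds for Problem \ref{prob}.}\label{tab}
\end{table}

\end{document}
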